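\documentclass[twocolumn,a4paper,aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nm}{n_\text{m}}
\newcommand{\nf}{n_\text{f}}
\newcommand{\nc}{n_\text{c}}

\begin{document}

\title{Tagged-particle dynamics in a hard-sphere fluid adsorbed in a
disordered porous solid: localization below the void percolation
threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The diffusion-localization transition of a hard-sphere fluid adsorbed
in a quenched matrix of freely overlapping spheres is studied in three
dimensions, without any closure approximation. Mode-coupling theory
predicts that a small amount of fluid moves this transition to denser
matrices, while the usual geometric picture places it at the
percolation threshold of the voids for all fluid densities. It is shown
that neither is correct. At every nonzero fluid activity, and for any
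dynamics respecting the hard cores, the tagged particle is localized
over a finite range of matrix densities in which the voids still
percolate. The cause is the permanent obstruction of bottlenecks by
fluid particles held in neighboring closed pores. For Brownian
dynamics, a bound in the opposite direction is also obtained. Together,
the two bounds show that the shift of the transition is exactly of
first order in the fluid density.
\end{abstract}

\maketitle

\section{Introduction}

A single hard sphere moving among fixed random obstacles becomes
localized when the space available to it ceases to percolate
\cite{HofFraFre06}. A basic question about confined fluids is what
becomes of this transition when many interacting particles share the
pores. Its standard setting is the quenched-annealed (QA) mixture
\cite{MadGla88}, in which a fluid equilibrates in a frozen matrix.

Krakoviack addressed this question with a mode-coupling theory (MCT)
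\cite{Kra07,Kra09}. The main result of Ref.~\cite{Kra09} is a
continuous diffusion-localization transition which precedes the glass
transition in dense matrices. The predicted line is weakly reentrant,
i.e., adding fluid first moves it to higher matrix densities. The same
paper points out that this cannot be literally true, since no fluid can
reconnect disconnected voids. That argument bounds the transition from
one side only.

Simulations have since confirmed much of the MCT scenario, and have
associated the localization line with void percolation
\cite{KurCosKah09,KurCosKah10,KimMiySai09}. The theory has been
extended to other environments \cite{Kra11}, and its limitations for a
single tracer have been analyzed \cite{SchHofFraVoi11,JinCha15}. For
soft interactions, the fluid is found to promote delocalization,
whereas hard-core systems are expected to behave like the Lorentz gas
\cite{SchHor18}. The work closest to ours is that of Kurzidim,
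Coslovich, and Kahl \cite{KurCosKah11}. They observed that a fluid
particle held in a closed pore can act as an extra matrix particle and
obstruct a channel of the percolating void. To our knowledge, it has
not been established that this local effect, or any other, displaces
the transition of a hard-core system.

In the present paper, we prove that it does, for the QA mixture called
model II in Ref.~\cite{Kra09}. The localization line lies strictly
below the percolation threshold at every fluid activity, and it departs
from this threshold linearly at low fluid density.

The probabilistic strategy is the enhancement method of Aizenman and
Grimmett \cite{AizGri91}, which has been adapted to clusters of
overlapping discs in Ref.~\cite{FraPenRos11}. It requires a local
rearrangement which turns any bottleneck into one controlled by the
perturbation. This step is delicate even on lattices
\cite{BalBolRio14}. In the voids between spheres, where channels can be
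arbitrarily narrow and tortuous, it is the main difficulty, and most of
our effort goes into it.

The paper is organized as follows. The model and the results are stated
in Sec.~II, and they are related to the MCT in Sec.~III. The local
rearrangement is constructed in Sec.~IV and applied to the dynamical
phase diagram in Sec.~V. Section VI concludes, and the technical steps
are collected in three appendices.

\section{The model and its localization threshold}

The matrix centers form a Poisson process of density $\nm$ in three
dimensions. The fluid-fluid and fluid-matrix interactions are hard
cores of the same diameter, taken as the unit of length. Given the
matrix, the fluid is in grand-canonical equilibrium at activity $z$. If
there are several equilibrium states, any one with translation-invariant
disorder averages may be chosen. The fluid density is $\nf$, and
$\phi_\text{f}=\pi\nf/6$, $\phi_\text{m}=\pi\nm/6$. The tagged particle
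is one of the fluid particles, with position $\mathbf r^\text{s}(t)$
and mean-squared displacement $\delta r^2(t)$.

We write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls, and set
$v=4\pi/3$. The \emph{void} of a set of centers $X$ consists of the
points $x$ with $\dist(x,X)\ge1$. The void of the matrix percolates
below a density $\nc$, numerically close to $0.84$ \cite{HofFraFre06}.
For $\nm>\nc$, the probability that the origin is joined to distance
$L$ through the void decays exponentially in $L$ \cite{DumRaoTas20}.

The fluid can be realized as a subset of a Poisson process of density
$z$, independent of the matrix \cite{GeoKun97}. Since $\nf/z$ is the
probability that a particle can be inserted at the origin, it follows
that
\begin{equation}\label{density}
z e^{-v(\nm+z)}\le\nf\le z e^{-v\nm}.
\end{equation}

Our results are the following.

\textbf{(A)} \emph{There is a constant $c>0$ such that, for every
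$z>0$ and every $\nm>\nc-cze^{-15z}$, there are finite $C$ and $\xi$
for which}
\begin{equation}\label{tail}
\text{Prob}\Big[\sup_t|\mathbf r^\text{s}(t)-\mathbf r^\text{s}(0)|>L
\Big]\le Ce^{-L/\xi}.
\end{equation}
\emph{This holds for any dynamics with continuous trajectories
respecting the hard cores. In particular, $\delta r^2(t)$ is bounded.}

\textbf{(B)} \emph{For Brownian dynamics and $\nm<\nc-z$,
$\delta r^2(t)$ is unbounded. Moreover, the self-diffusion coefficient
obeys $D\ge e^{-vz}D_\text{L}(\nm+z)$, where $D_\text{L}(n)$ is that of
a single Brownian tracer in a matrix of density $n$.}

Let $\nm^\text{l}(z)$ be the infimum of the densities above which
$\delta r^2(t)$ is always bounded. For Brownian dynamics, we thus have
\begin{equation}\label{main}
cze^{-15z}\le\nc-\nm^\text{l}(z)\le z .
\end{equation}
With Eq.~\eqref{density}, this becomes, for $z\to0$,
\begin{equation}\label{slope}
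[c+o(1)]\,\phi_\text{f}\le
\phi_\text{m}^\text{c}-\phi_\text{m}^\text{l}\le
[e^{v\nc}+o(1)]\,\phi_\text{f},
\end{equation}
where $\phi_\text{m}^\text{c}=\pi\nc/6\simeq0.44$ and
$e^{v\nc}\simeq33$. Result (A) is the main one. Result (B) follows from
a standard comparison and serves to show that its order is optimal.

\section{Connections with previous theories}

The percolation argument of Ref.~\cite{Kra09} gives
$\nm^\text{l}\le\nc$. Equation \eqref{main} makes this inequality
strict, and shows that the initial displacement of the line has the
sign opposite to the MCT prediction. Thus there are matrices in which
an isolated tracer can travel arbitrarily far, while every particle of
an adsorbed fluid is confined.

The sign of the MCT prediction can be sensitive to its static input. In
the hydrodynamic approximation of Ref.~\cite{Kra09}, localization
occurs when the blocked total correlation function satisfies
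$h^\text{(b)}(r=0)\ge3$. The thermally averaged density
$\langle\rho(0)\rangle$ vanishes unless the origin lies in the void, an
event of probability $e^{-v\nm}$. The Cauchy-Schwarz inequality then
gives
\begin{equation}
1+h^\text{(b)}(0)=\overline{\langle\rho(0)\rangle^2}/\nf^2\ge
e^{8\phi_\text{m}},
\end{equation}
with equality for $z\to0$. With exact correlations, this approximation
therefore predicts localization at all fluid densities once
$\phi_\text{m}\ge(\ln4)/8$, which is its threshold at
$\phi_\text{f}=0$, and it shows no reentry. The rest of the paper makes
no use of the MCT.

\section{Obstruction of a bottleneck by a trapped particle}

\subsection{Statement}

A center $y$ \emph{touches} a point $x$ if $|x-y|=1$. A void point is
\emph{critical} if it lies in the convex hull of the centers which
touch it. The simplest example is the midpoint of two centers at
distance $2$. Away from critical points, a path can be pushed off all
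obstacles at once, as recalled in Appendix~\ref{push}. At a critical
point, a small change of the matrix produces a closed pore.

Set $r_0=10^8$ and $R=r_0+200$. We work in the window $U=B(0,R)$, with
inner part $I=\bar B(0,R-100)$. The obstacles centered outside $U$ are
fixed, and they do not meet $B(0,R-1)$. A \emph{route} is a path which
avoids them and joins two given surfaces lying outside $B(0,R+5)$. The
centers in $U$ can be changed, and they may form any compact set
$X\subset U$. Define
\begin{equation}
\kappa(X)=\sup_{\text{routes }\gamma}\dist(\gamma,X).
\end{equation}
Only values of $\kappa$ near $1$ matter. This quantity is continuous
for the Hausdorff distance and decreases when centers are added. A
route is \emph{clear} of $X$ if $\dist(\gamma,X)>1$. The set $X$ is
\emph{passable} if $\kappa(X)>1$, and \emph{blocked} otherwise.

A \emph{valve} of $X$ is a critical point $w\in I$ such that $X$ is
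passable and $X\cup\{w\}$ is blocked.

\textbf{Lemma 1.} \emph{For almost every finite $X\subset U$, the
following holds, whatever the fixed obstacles. If $X$ is passable and
all routes clear of $X$ meet $\bar B(0,10)$, then some compact subset
of $U$ has a valve.}

We argue by contradiction and assume, until the end of
Sec.~\ref{construction}, that no valve exists. This gives the
\emph{plug rule}: a passable set remains passable when a center, called
a plug, is added at one of its critical points in $I$.

\subsection{Two tools}

Suppose that $X$ contains a convex solid $S$ of centers, with smooth
boundary and outward normal $\nu$ at a point $w$. Put $p=w+\nu$. We say
that $X$ is \emph{pinched at $w$} if it is blocked, while
$X\setminus B(w,\delta)$ is passable for every $\delta>0$. As long as
$S$ is intact near $w$, no void point other than $p$ can touch $w$. By
compactness, removing $B(w,\delta)$ then frees only points of a
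neighborhood of $p$ which shrinks with $\delta$. In particular, $p$
must be a void point.

The first tool allows centers to be removed without opening a bypass.

\textbf{Lemma 2.} \emph{Let $X_s$, $0\le s\le1$, be a decreasing
continuous family of compact sets, with $X_0$ pinched at $w$. Suppose
that the removed centers lie in $\bar B(0,R-102)$ and that
$\dist(p,X_0\setminus X_s)>1$ for every $s<1$. Then there is a finite
set $P$ in the void of $X_1$ such that $X_1\cup P$ is pinched at $w$.}

The second tool produces pinched sets. We use two families of growing
solids $S_h\subset\bar B(0,R-102)$. The first consists of balls
$\bar B(0,h)$, $h\ge2$, for which we put $\varrho=h+1$. The second
consists of cylinders with a rising flat top, for which
$\varrho=\infty$. For these we require that any void point touching the
cylinder lie above its top, and that the cylinder coincide with a half
space within distance $10$ of that point. A center $y$ is called
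\emph{low} if $|y|^2\le\varrho^2-1$ in the first case, and if
$(y-p)\cdot\nu<0$ in the second.

\textbf{Lemma 3.} \emph{Let $Y$ be a generic finite set, and suppose
that $Y\cup S_h$ changes from passable to blocked at $S_h=S$. Then $Y$
can be replaced by a finite set outside $S$ such that $Y\cup S$ is
pinched at some $w\in\partial S$, a center of $Y$ other than $p+\nu$
touches $p$, and no center of $Y$ within distance $8$ of $p$ is low.}

Both lemmas rely on the plug rule and are proved in
Appendix~\ref{tools}.

\subsection{Construction of a valve}\label{construction}

If the solid were flat, $w$ would lie midway between two of its centers
at distance $2$, and Lemma 2 would turn $w$ into a valve. A bounded
solid cannot be flat everywhere. We therefore start with a ball, and
then force the routes into a hollow where a flat solid can be used.

\emph{Step 1: a spherical solid.} Let $Y=X\setminus B(0,r_0)$ and
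$S_h=\bar B(0,h)$. The set $Y\cup S_{r_0-3}$ is passable, since a route
can be diverted along the sphere of radius $r_0-3/2$. The set
$Y\cup S_{r_0}$ is blocked by hypothesis. Apply Lemma 3.

Take now $p$ as the origin, so that $w=-\nu$, and call
$\zeta(x)=x\cdot\nu$ the height. Let $c_0=10^{-5}$. A center which is
not low has $\zeta(y)>-(1+|y|^2)/(2\varrho)$. Hence $\zeta(y)\ge-c_0$
for all $y\in Y$ with $|y|\le8$.

\emph{Step 2: covering the pinch.} Define
\begin{equation}
G=S\cap\{\zeta\le-1-c_0\},\qquad S_0=S\cap\bar B(w,c_0).
\end{equation}
The radius $r_0$ is large enough for $G$ to contain the vertical
cylinder of radius $20$ between the heights $-30$ and $-1-c_0$. Reduce
$S$ to $G\cup S_0$ by lowering a horizontal cutting plane while keeping
$S_0$. The removed centers satisfy $|y|^2\ge1+c_0^2$, so Lemma 2
applies. Including the new plugs in $Y$, we find that $Y\cup G\cup S_0$
is pinched at $w$, and that
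\begin{equation}\label{high}
|y|\ge1,\quad\zeta(y)\ge-c_0\qquad(y\in Y,\ |y|\le8).
\end{equation}

Let $G'=G\setminus B(w,4)$. Because of the pinching, $Y\cup G'$ is
passable. It remains so if finitely many centers of $G\cup S_0$ other
than $w$ are put back. We use these centers to create a critical point
$q$ with $|q|\le0.99$.

Let $\tau\ge1$ be the smallest number such that
$\dist(-\tau\nu,Y)\ge2$. Some center other than $\nu$ touches the
origin, so $\tau>1$, and Eq.~\eqref{high} gives $\tau\le2+c_0$. Thus
$-\tau\nu$ can be put back. Let $y^*\in Y$ be at distance $2$ from it,
with height $\zeta^*$. The midpoint $m=(y^*-\tau\nu)/2$ is then
critical, and
\begin{equation}
|m|^2=1-\tau\zeta^*.
\end{equation}
The distance from $y^*$ to the vertical axis is
$\ell=[4-(\tau+\zeta^*)^2]^{1/2}$. There are three cases.

(a) If $\zeta^*\ge0.02$, put back $-\tau\nu$ and take $q=m$.

(b) If $\zeta^*<0.02$ and $\tau\ge1.1$, then $\ell<1.68$. The point
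$-0.51\nu$ is in the void of $Y$, by Eq.~\eqref{high}. Move it
horizontally towards $y^*$, up to the first point $q$ touched by some
$y\in Y$. At this height, the unit ball around $y^*$ has a section of
radius larger than $0.84$. Hence $|q|^2<0.84^2+0.51^2<0.97$. The
opposite center $2q-y$ has height at most $-1.02+c_0$ and belongs to
$G$. Putting it back makes $q$ critical.

(c) If $\zeta^*<0.02$ and $\tau<1.1$, the height of $m$ is between
$-0.551$ and $-0.49$, and its distance to the axis is between $0.828$
and $0.867$. Let $q$ be the point at height $-0.9$ and at unit distance
from $m$, in the vertical plane through $m$ and the axis, on the side
of the axis. It is within $0.11$ of the axis, so $|q|<0.91$. It is also
within unit distance of $-\tau\nu$, hence in the void of $Y$. The
center $2q-m$ has height below $-1.24$ and belongs to $G$. Put back
$-\tau\nu$ and $2q-m$, add a plug at $m$, and then remove $-\tau\nu$.
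The set is still passable, and $q$ is now critical.

In each case, the plug rule yields a passable set $X'$ containing
$Y\cup G'\cup\{q\}$. Moreover, $X'\cup G$ is blocked. Indeed, the
closed unit balls centered in $S_0$ lie in $\bar B(w,1+c_0)$. The part
of this ball below the height $-c_0$ is within unit distance of $G$.
The remaining part has $|x|^2\le4c_0+c_0^2$ and lies in $B(q,1)$. A
route clear of $X'\cup G$ would thus be clear of $Y\cup G\cup S_0$.

\emph{Step 3: a flat solid.} Let $Y'$ be a generic fine net of a thin
neighborhood of $X'$. It is passable, and its open unit balls cover the
closed unit balls centered in $X'$. Let $S_h$ be the vertical cylinder
of radius $20$ between the heights $-30$ and $h$, with
$-10\le h\le-1-c_0$.

Outside $B(w,4)$, this cylinder is contained in $G'$. A void point can
therefore touch it only on the central part of its top, as required in
Lemma 3. The set $Y'\cup S_h$ is passable for $h=-10$, where
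$S_h\subset G'$. It is blocked for $h=-1-c_0$, since $X'\cup G$ is.
Lemma 3 provides a set pinched at a point $w'$ of the top. All its
centers in $B(w',1)$ belong to the solid, since any other would be low.

Finally, apply Lemma 2 to the removal of the centers with
\begin{equation}
(1-s)/2<|y-w'|<(1+s)/2 .
\end{equation}
At $s=1$, the only center left in $B(w',1)$ is $w'$. The resulting set
is blocked, and it is passable without $w'$. It contains two opposite
centers of the flat top at unit distance from $w'$. Thus $w'$ is a
valve of the set from which it has been removed. This contradiction
proves Lemma 1.

\subsection{From a valve to a closed pore}

A \emph{trap} is a triple $(w,\alpha,\beta)$ with $0<\alpha<\beta<1/2$.
The matrix \emph{holds} it if the void contains $B(w,\alpha)$ and does
not meet the sphere $|x-w|=\beta$. A fluid particle initially in
$B(w,\alpha)$ then stays forever in $B(w,\beta)$, and no other fluid
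center ever enters $\bar B(w,1-\beta)$.

\textbf{Lemma 4.} \emph{Under the hypotheses of Lemma 1, there are a
trap with $w\in B(0,R-99)$ and finitely many disjoint balls in $U$, all
with rational parameters, with the following property. Any set made of
one center in each of these balls is passable and holds the trap, and
all routes clear of it meet $\bar B(w,1-\beta)$.}

To prove this, let $w$ be a valve of $X$. Let $X^\epsilon$ consist of
the points within distance $\epsilon$ of $X$ and outside $B(w,1)$. It
is passable for small $\epsilon$.

If $|x-w|\ge1$ and $\dist(x,X)\le1$, then $\dist(x,X^\epsilon)<1$.
Indeed, a center touching $x$ can be brought closer to $x$ without
entering $B(w,1)$. It suffices to move it along $x-w$ if it touches
$w$, and towards $x$ otherwise. By compactness, there is $b>0$ such
that all points at distance at least $1-b$ from $X^\epsilon\cup\{w\}$
are at distance at least $1+3b$ from $X$. A route made of such points
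could be pushed radially out of $\bar B(w,1)$ and would then be clear
of $X\cup\{w\}$. Hence $\kappa(X^\epsilon\cup\{w\})<1$.

Since $w$ is critical, $X^\epsilon$ contains finitely many centers
touching $w$ whose convex hull has $w$ in its interior. Their open unit
balls cover every sufficiently small sphere around $w$. Choose a finite
$Y\subset X^\epsilon$ containing them, with
$\kappa(Y)>1>\kappa(Y\cup\{w\})$. Choose then a small $\beta$ with
$\kappa(Y\cup\{w\})<1-2\beta$. Shift all centers radially away from $w$
by a much smaller amount, and take $\alpha$ smaller still. All the
required inequalities are now strict. They survive small displacements
of $w$ and of the centers, which proves the lemma.

\section{Dynamical phase diagram}

\subsection{The localized side}

We first introduce an auxiliary percolation model. Let $\mathcal T$ be
a finite set of traps centered within unit distance of the origin, to
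be fixed in Appendix~\ref{pivotal}. Each site of $\mathbb Z^3$
independently receives a label, uniform over $\mathcal T$ and a blank,
and a switch, which is on with probability $s$.

A site is \emph{selected} if its label is not blank and all other
labels within distance $20$ are blank. It is \emph{active} if,
moreover, its switch is on and the matrix holds the corresponding trap,
translated to that site. The \emph{free set} is the complement of the
closed unit balls around the matrix centers and of the balls
$\bar B(w,1-\beta)$ of the active sites.

Let $\theta(\mu,s)$ be the probability that a free path crosses the
shell $L\le|x|\le7L$, when the matrix density is $\nm+\mu\psi(x)$, with
\begin{equation}
\psi(x)=\exp\big[-\dist(x,\{3L\le|y|\le5L\})\big].
\end{equation}
In Appendix~\ref{pivotal}, Lemma 4 is shown to imply
\begin{equation}\label{diffineq}
-\partial_\mu\theta\le-K\,\partial_s\theta+Ce^{-L}.
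\end{equation}
Here $s\le s_0$, the density stays in $[\nc/2,2\nc]$, and the positive
constants $s_0$, $K$, and $C$ do not depend on $L$. We may take
$K\ge2s_0/\nc$. For $\nc/2\le\nm\le\nc$, integration along the straight
line from $(0,s)$ to $(s/K,0)$ gives
\begin{equation}\label{compare}
\theta(0,s)\le\theta(s/K,0)+C'e^{-L}.
\end{equation}

The first term on the right involves no traps. It is bounded by the
probability that the void crosses the middle shell, where the density
is $\nm+s/K$. Such a crossing joins one of $O(L^2)$ unit cubes to
distance $L/2$. Emptying a neighborhood of this cube, at a bounded cost
in probability, reduces this event to a connection from a point.
Therefore, by the exponential decay quoted in Sec.~II, $\theta(0,s)$ is
exponentially small in $L$ whenever $\nm+s/K>\nc$.

We now return to the fluid, taken independent of the labels. Consider a
selected site whose trap is held. Condition on the fluid outside
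$B(w,3/2)$. The partition function of this ball is at most
$e^{9\pi z/2}<e^{15z}$, and a single particle in $B(w,\alpha)$ is
compatible with any exterior configuration. The conditional probability
that $B(w,\alpha)$ is occupied is thus at least
$v\alpha^3ze^{-15z}$.

These balls are disjoint for different selected sites. By revealing
them one after another, we can couple the fluid with independent
switches so that every active trap is occupied. This is possible with
\begin{equation}
s=c'ze^{-15z},\qquad
c'=\min\big(s_0,\min_{\mathcal T}v\alpha^3\big).
\end{equation}

A fluid particle which crosses the shell follows a path in the void
that avoids the balls of all active traps. Almost surely, the matrix
has no critical point, so this path can be pushed into the free set
(Appendix~\ref{push}). A unit cube contains a bounded number of fluid
centers. The probability that the tagged particle ever moves farther
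than $8L$ is therefore at most a constant times $\theta(0,s)/\nf$.

This proves (A) with $c=c'/K$. For $\nm>\nc$, the same conclusion
follows without any traps.

\subsection{The delocalized side}

We consider the reversible Brownian dynamics with short-time
diffusivity $D_0$ and reflection at contact, defined as usual by its
Dirichlet form. Put
\begin{equation}
\tilde D(\lambda)=\frac{\lambda^2}{6}\int_0^\infty
e^{-\lambda t}\,\delta r^2(t)\,dt,
\end{equation}
so that $D=\tilde D(0^+)$. The standard variational formula
\cite{DeMFerGolWic89,Spo91,Osa98} states that $\tilde D(\lambda)$ is
the average, over the three Cartesian unit vectors $u$, of
\begin{equation}\label{variational}
\inf_\chi\Big\langle\lambda\chi^2+D_0|u-\nabla_\text{s}\chi|^2
+D_0\sum_j|\nabla_j\chi|^2\Big\rangle_\text{s}.
\end{equation}
Here $\chi$ is a function of the configuration seen from the tagged
particle, and $j$ labels the other fluid particles. The average
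$\langle F\rangle_\text{s}$ equals $z/\nf$ times the ordinary
equilibrium and disorder average of $F\,\mathbf 1_0$, where
$\mathbf 1_0$ indicates that a particle can be inserted at the origin.

Drop the last term, which amounts to freezing the other particles. Then
complete them into a Poisson process of density $z$, with a
translation-invariant coupling. This can only decrease $\mathbf 1_0$,
and all the obstacles together now form a Poisson process of density
$\nm+z$. Averaging $\chi$ at fixed positions of these obstacles lowers
the convex functional once more. What remains is the variational
problem of a single tracer, whose own normalization is $e^{v(\nm+z)}$.
With Eq.~\eqref{density}, we obtain
\begin{equation}\label{frozen}
\tilde D(\lambda)\ge e^{-vz}\,\tilde D_\text{L}(\lambda;\nm+z).
\end{equation}
The limit $\lambda\to0$ gives the bound on $D$.

If $\nm+z<\nc$, the tracer starts with positive probability in the
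unbounded void. This void is unique and has positive density
\cite{MeeRoy96}, hence infinite volume. Reflected Brownian motion in it
has no normalizable stationary state, so the probability of finding the
tracer in any bounded region tends to zero. Its mean-squared
displacement diverges, and $\tilde D_\text{L}(\lambda)/\lambda\to
\infty$. By Eq.~\eqref{frozen}, $\delta r^2(t)$ cannot be bounded. This
proves (B).

\section{Discussion and conclusion}

We have obtained exact bounds on the diffusion-localization line of a
three-dimensional interacting QA mixture. The line lies strictly below
the void percolation threshold at all fluid activities, and the shift
is of first order in the fluid density. The obstruction mechanism seen
in Ref.~\cite{KurCosKah11} is therefore not confined to dense fluids.
It displaces the transition however dilute the fluid is.

The localization in (A) is purely geometric, and it holds equally for
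Newtonian and Brownian dynamics. It requires the closed pores to be
populated, as they are in the equilibrium QA ensemble. The proof does
not apply to a fluid injected only into the percolating void. The two
preparations should thus be distinguished when critical laws are fitted
to data taken at finite fluid density.

Several questions remain. The constant $c$ is not explicit, and the
value that could be extracted from the proof would be far too small to
estimate the actual slope. We have not shown that the line is
monotonic, nor that a single transition occurs between the two bounds.
Result (B) is informative only for $z<\nc$, and it gives $D>0$ only
where the single tracer at density $\nm+z$ is diffusive. The
construction uses overlapping matrix particles and does not cover
hard-sphere matrices. Finally, nothing is claimed here about the
collective glass transition.

\appendix

\section{Pushing a path off the obstacles}\label{push}

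We use the following form of the deformation lemma for distance
functions \cite{GroShi77}. Let $X$ and $M$ be compact, with no critical
point of $X$ in $M$, and let $\eta>0$. There are $\epsilon>0$ and a
continuous map $\Phi$, moving points by less than $\eta$ and only
within distance $\eta$ of $M$, such that
\begin{subequations}\label{pushing}
\begin{align}
|\Phi(x)-y|&\ge\min(|x-y|,1+\epsilon),\\
|\Phi(x)-y|&\ge1+\epsilon\quad\text{if }x\in M,
\end{align}
\end{subequations}
for all $y\in X$ and all $x$ with $\dist(x,X)\ge1-\epsilon$.

Indeed, at a noncritical point of $M$ at unit distance from $X$, some
direction increases the distances to all touching centers. Compactness
and a partition of unity give $b>0$ and a continuous field $u(x)$,
$|u|\le1$, with $u(x)\cdot(x-y)\ge b$ whenever $\dist(x,M)\le b$,
$\dist(x,X)\ge1-b$, and $|x-y|\le1+b$.

Take $\Phi(x)=x+\eta'f(x)u(x)$, with $\eta'<\min(\eta,b/2)$. Here
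$0\le f\le1$ is a continuous cutoff, equal to $1$ on $M$ and supported
within distance $\eta'$ of $M$. For the centers with $|x-y|\le1+b$, the
squared distance increases by at least $2\eta'bf$. The other centers
remain farther than $1+b/2$. Equation \eqref{pushing} follows for small
$\epsilon$.

In Sec.~IV and Appendix~\ref{tools}, $M\subset I$, so $\Phi$ maps
routes to routes.

\section{Proofs of Lemmas 2 and 3}\label{tools}

\subsection{Removal of centers}

Fix $s_1<1$ and $\delta>0$ with
$\dist(p,X_0\setminus X_{s_1})>1+2\delta$. Let
$M=I\setminus B(p,\delta)$, and consider only parameters up to $s_1$.

Suppose that $X_s\cup P$ has no critical point in $M$. Then the sets
$X_{s'}\cup P$, for $s'$ near $s$, are either all passable or all
blocked. Indeed, a route clear of one of them is at distance at least
$1-\epsilon$ from $X_s\cup P$. Push it with $\eta<\delta$. Its part in
$M$ acquires the margin $\epsilon$ and becomes clear of all these sets.
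Its other parts are out of reach of the removed centers and remain
clear of the rest.

Now increase $s$, starting from $s=0$ and $P=\emptyset$. Whenever there
is a critical point $q\in M$, stop and add $q$ to $P$, repeating until
none is left. There is always a first such value of $s$, because limits
of critical points are critical. By the previous paragraph and the
continuity of $\kappa$, the set $X_s\cup P$ stays blocked throughout.

The sets $(X_s\cup P)\setminus B(w,\delta')$ stay passable. The
removals cannot spoil this property. A new plug $q\ne p$ does not touch
$w$, so it is still critical after the removal of $B(w,\delta')$ for
small $\delta'$, and the plug rule applies. Larger values of $\delta'$
follow by monotonicity.

The plugs lie in $I$, at mutual distances at least $1$. Their total
number is thus bounded, even as $s_1\to1$. Continuity of $\kappa$ at
$s=1$ completes the proof of Lemma 2.

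\subsection{First contact}

For almost every $Y$, there is no critical point of $Y$ alone, and each
$Y\cup S_h$ has at most one. This point lies in the relative interior
of the simplex formed by its touching centers. Indeed, a critical point
touching the solid is fixed, together with $h$, by at most three
centers of $Y$, up to finitely many choices. Any exception thus
requires a nontrivial algebraic relation between centers. This is the
meaning of ``generic'' in Lemma 3.

Let $X=Y\cup S$ be the set at the threshold, which is blocked. There
are routes clear of $Y$ whose distance to $S$ is arbitrarily close to
$1$ or larger. If $X$ had no critical point, pushing them would make
$X$ passable. So there is exactly one critical point $p$, and it
touches $S$ at some $w$.

For small $\delta_1$, push such a route with
$M=I\setminus B(p,\delta_1)$ and $\eta<\delta_1$. The resulting route
$\gamma$ is clear of $Y$. Outside $B(p,2\delta_1)$, it is also clear of
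$S$. Given $\delta$, it is clear of $S\setminus B(w,\delta)$ if
$\delta_1$ is small enough. Hence $X$ is pinched at $w$.

Let $\Sigma$ be the sphere $|x-p|=2\delta_1$. If one center of $Y$
touched $p$, the points of $\Sigma$ at distance larger than $1$ from
$X$ would form a connected band, along which $\gamma$ could be
diverted. If three did, there would be no such points, and $\gamma$
would not reach $\Sigma$. In both cases $X$ would be passable. There
are therefore two touching centers $y_i=p+u_i$, neither equal to
$p+\nu$, and
\begin{equation}\label{balance}
-u_2=a\,u_1-b\,\nu,\qquad a,b>0.
\end{equation}

Next, let $y\notin S$ be a low center within distance $8$ of $p$. Let
$y'\ne y$ lie on the segment from $y$ to the nearest point of $S$. Then
\begin{equation}\label{lowering}
\dist(x,S)\ge1,\ |x-y'|\le1\ \Longrightarrow\ |x-y|<|x-y'|.
\end{equation}
For the cylinder, this holds because $x$ is higher than $y$. For the
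ball, write $y'=\lambda y$ with $0<\lambda<1$. Since
$|x|^2\ge\varrho^2\ge|y|^2+1$, the inequality $|x-y'|\le1$ gives
\[
2x\cdot y\ge(\lambda+1/\lambda)|y|^2>(1+\lambda)|y|^2,
\]
which is equivalent to the conclusion.

We claim that neither touching center is low. Suppose that $y_1$ is.
Then $\sigma=-u_1\cdot\nu$ is positive and at least $1/\varrho$, and
Eq.~\eqref{balance} gives
\[
1=a^2+b^2+2ab\sigma>(a+b/\varrho)^2.
\]
A void point $p+x$ with $|x|\le2$ satisfies $x\cdot u_1\le|x|^2/2$ and
$-x\cdot\nu\le|x|^2/(2\varrho)$. Hence $-x\cdot u_2<|x|^2/2$ for
$x\ne0$. In other words, the center $y_3=p-u_2$ is farther than $1$
from every void point except $p$.

Form $X'$ from $X$ by moving $y_1$ slightly towards $S$, removing a
small ball $B(w,\delta)$, and adding $y_3$. Take $\delta_1$ much
smaller than these displacements. By Eq.~\eqref{lowering} and the
property of $y_3$, the route $\gamma$ is clear of $X'$ outside
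$B(p,2\delta_1)$. Only $y_2$ and $y_3$ reach $\Sigma$, and they leave a
connected band on it. Diverting $\gamma$ along this band shows that
$X'$ is passable.

On the other hand, $X'\cup\{p\}$ is blocked. A route clear of it stays
outside $B(p,1)$ and is at distance at least $1-\epsilon$ from $X$, if
the displacements are small enough. Pushing it with
$M=I\setminus B(p,1/2)$ would make it clear of $X$. Since $p$ is the
midpoint of $y_2$ and $y_3$, it is a valve of $X'$, which has been
excluded. The claim follows.

Finally, for each low center outside $S$ and within distance $8$ of
$p$, add to $X$ the whole segment joining it to $S$. By
Eq.~\eqref{lowering}, these segments are farther than $1$ from $p$, and
they cover no new point outside the unit neighborhood of $S$. The set
therefore remains pinched. Shrink the segments continuously into $S$
and apply Lemma 2. The plugs are in the void of $S$, so those near $p$
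are not low. This proves Lemma 3.

\section{The differential inequality}\label{pivotal}

For a site $x$, let $\pi_r(x)$ be the probability that free crossings
exist and that all of them meet $\bar B(x,r)$. Put
$\Pi_r=\sum_x\psi(x)\pi_r(x)$. Let $g(x)$ be the probability that the
existence of a crossing depends on the switch at $x$. Russo's formula
gives $-\partial_s\theta=\sum_xg(x)$. We take $s\le1/2$. Unless
otherwise stated, the constants below are independent of $L$, $s$, and
$\mathcal T$, and uniform for densities in $[\nc/2,2\nc]$.

The status of a site depends on the matrix within distance $3$, and its
ball lies within distance $2$. Adding a matrix center thus changes the
free set only within distance $5$. The Poisson form of Russo's formula
\cite{LasPen17} yields
\begin{equation}\label{russo}
-\partial_\mu\theta\le C\,\Pi_{10}.
\end{equation}

\subsection{Change of radius}

For each fixed $r$, we have
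\begin{equation}\label{radius}
\Pi_r\le C_r\Pi_{10}.
\end{equation}
To see this, consider a configuration counted by $\pi_r(x)$. Take the
union of $\bar B(x,r)$ and of the balls $\bar B(x',2)$ around the
selected sites with $|x'-x|\le r+4$. Among the cubes of a grid of mesh
$1/2$ meeting this region, add one uniformly placed center to each
empty cube in turn.

At the end, the whole region is covered. Since selected sites are more
than $20$ apart, the region includes the ball of every site whose
status may have changed. No crossing is left. Some addition therefore
destroys the last crossing, and the configuration preceding it is
counted by $\pi_{10}(x')$, with $|x'-x|\le r+12$.

There are boundedly many possible lists of filled cubes, and filling a
given list of empty cubes changes probabilities by a bounded factor.
Since $\psi(x)\le e^{|x-x'|}\psi(x')$, Eq.~\eqref{radius} follows.

\subsection{Use of the local construction}

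Let $B(x,R+20)$ lie inside the crossed shell, and center the window $U$
at $x$. Let $\omega$ be the matrix in $B(x,R+6)$. Call a switch
\emph{near} if it is within distance $R+10$ of $x$.

When the near switches are off, the free part of the layer
$R+3<|y-x|<R+5$ is determined by $\omega$ and has finitely many
components. The exterior matters only through a finite pattern, which
specifies how these components are joined to each other and to the two
boundaries of the shell.

For almost every $\omega$, and for each pattern which produces the
event counted by $\pi_{10}(x)$, Lemma 4 supplies a prescription, i.e.,
a trap and a list of balls. There are countably many prescriptions.
Given $\varepsilon>0$, a finite list of them therefore suffices for all
patterns, except for a set of $\omega$ of probability at most
$\varepsilon$. This is uniform in the density, because the laws of
$\omega$ have uniformly bounded densities with respect to the law at
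density $2\nc$. We take for $\mathcal T$ the traps of this list, each
referred to its nearest site.

Whether a given prescription has the property of Lemma 4 does not
depend on the matrix in $U$, the near switches, or the labels in
$B(x,R-30)$. With probability bounded below by a constant depending on
$\varepsilon$, these three sets of variables are such that the matrix
follows the prescription, the site $x'$ of the trap is selected with
the right label, and the other near switches are off. The crossing then
depends on the switch at $x'$. The nonexceptional configurations with
all near switches off thus contribute at most
$C(\varepsilon)\sum_{|x'-x|\le R}g(x')$ to $\pi_{10}(x)$.

In the remaining configurations, $\omega$ is exceptional or a near
switch is on. This has probability at most $\varepsilon+Cs$. The event
counted by $\pi_{10}(x)$ also implies the following one: after
$\omega$ is emptied and the near switches are turned off, crossings
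exist and all meet $\bar B(x,R+15)$. This event is independent of
$\omega$ and of the near switches. Its probability is at most
$C\pi_{R+15}(x)$, since $\omega$ is empty and these switches are off
with probability bounded below. Altogether,
\begin{equation}
\pi_{10}(x)\le C(\varepsilon)\!\!\sum_{|x'-x|\le R}\!\!g(x')
+C(\varepsilon+s)\,\pi_{R+15}(x).
\end{equation}

Multiply by $\psi(x)\le1$ and sum over $x$. The sites for which
$B(x,R+20)$ is not inside the shell have total weight at most
$Ce^{-L}$. With Eq.~\eqref{radius}, we get
\begin{equation}
\Pi_{10}\le-C'(\varepsilon)\,\partial_s\theta
+C_1(\varepsilon+s)\,\Pi_{10}+Ce^{-L}.
\end{equation}
The constant $C_1$ does not depend on $\mathcal T$, hence not on
$\varepsilon$. Choose $\varepsilon$ and $s_0$ with
$C_1(\varepsilon+s_0)\le1/2$. Absorbing the second term and using
Eq.~\eqref{russo} gives Eq.~\eqref{diffineq}.

\end{document}
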